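# Short proofs for the elliptic $r$-matrix and the higher Gaudin operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We derive the dynamical $r$-matrix of Enriquez and Rubtsov, for $GL_n$ Hitchin systems on a punctured elliptic curve, by moving a puncture around the curve. The proof uses one residue, one Laurent expansion, and no addition formula for theta functions. We deduce that the quadratic quantum Hamiltonians commute, for every $n$. Finally we give a short direct proof of their formula for the higher Gaudin operators.*

## Introduction.

In [7], B. Enriquez and V. Rubtsov expressed the Poisson brackets of the Hitchin system on a punctured elliptic curve through a dynamical $r$-matrix ([7], prop. 4.1). We take this as the main theorem of their paper. Their proof goes through the matrix entries case by case. It rests on three identities between theta functions, each proved separately.

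Relations of this type have since been obtained in several ways. L.-C. Li and P. Xu derive them from the classical dynamical Yang–Baxter equation, which contains the same identities ([12]). H. Braden, V. Dolgushev, M. Olshanetsky and A. Zotov avoid the identities by a Dirac reduction of the cotangent bundle of a loop group ([3]). Curves of higher genus are treated in [1], [2], [5], [6]. The closest argument to ours is that of Enriquez for Schottky curves ([6]). He computes the monodromy and the poles of both sides in the spectral parameter, and concludes with Poincaré series and double contour integrals.

In this paper we fix the spectral parameters and take the position of a puncture as the variable. Carrying the puncture around the curve is a Poisson automorphism, so the monodromy of the brackets need not be computed. One residue then reduces the problem to a diagonal Lax matrix, and the dynamical term is read off at a zero of the theta function. This is done in section 1.

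We then turn to the two other results announced in [7]. In section 2 we obtain the commutativity of the quantum Hamiltonians ([7], prop. 5.1) from its classical limit. In [7] it is stated for $n=2$ as the outcome of a direct computation; G. Kuroki and T. Takebe proved it for all simple Lie algebras using conformal blocks ([11]). In section 3 we prove the formula for the higher Gaudin operators ([7], prop. 3.2), without the theorem of R. Goodman and N. Wallach ([9]) from which it was deduced.

## 1. The $r$-matrix of a punctured elliptic curve.

Let $0<|q|<1$, and let $z_1,\dots,z_N\in\mathbf C^\times$ represent the punctures of $\mathbf C^\times/q^{\mathbf Z}$. The dynamical variables are diagonal matrices $p=\mathrm{diag}(p_\alpha)$, $t=\mathrm{diag}(t_\alpha)$, and matrices $\eta^{(1)},\dots,\eta^{(N)}\in gl_n$. We assume that $t$ is invertible and that $t_{\alpha\beta}=t_\alpha/t_\beta\notin q^{\mathbf Z}$ for $\alpha\ne\beta$. The nonzero brackets are
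$$
\{p_\alpha,t_\beta\}=\delta_{\alpha\beta}t_\beta,\qquad
\{\eta^{(i)}_{\alpha\beta},\eta^{(i)}_{\gamma\delta}\}=\delta_{\beta\gamma}\eta^{(i)}_{\alpha\delta}-\delta_{\alpha\delta}\eta^{(i)}_{\gamma\beta}.
$$
Let $m=\mathrm{diag}(m_\alpha)$ be the diagonal part of $\sum_i\eta^{(i)}$. For matrices $A,B$ we write $\{A\overset{\otimes}{,}B\}=\sum\{A_{\alpha\beta},B_{\gamma\delta}\}\,e_{\alpha\beta}\otimes e_{\gamma\delta}$.

Set $\theta(z)=(1-z)\prod_{k\ge1}(1-q^kz)(1-q^k/z)$, and
$$
f_{\alpha\alpha}(z)=\zeta(z)=\frac{z\theta'(z)}{\theta(z)}-\frac12,\qquad
f_{\alpha\beta}(z)=\frac{\theta'(1)\,\theta(t_{\beta\alpha}z)}{\theta(t_{\beta\alpha})\,\theta(z)}\quad(\alpha\neq\beta).
$$
These functions have poles only on $q^{\mathbf Z}$, and each equals $1/(z-1)$ plus a regular function near $z=1$. From $\theta(qz)=\theta(1/z)=-\theta(z)/z$ we get
$$
f_{\alpha\beta}(qz)=t_{\alpha\beta}f_{\alpha\beta}(z)-\delta_{\alpha\beta},\qquad
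f_{\beta\alpha}(1/z)=-f_{\alpha\beta}(z).\tag{1}
$$
The Lax matrix, the $r$-matrix and the dynamical term are
$$
L(z)=p+\sum_{i,\alpha,\beta}f_{\alpha\beta}(z/z_i)\,\eta^{(i)}_{\alpha\beta}\,e_{\alpha\beta},\qquad
r(z)=\sum_{\alpha,\beta}f_{\alpha\beta}(z)\,e_{\alpha\beta}\otimes e_{\beta\alpha},
$$
$$
\rho(z)=\sum_{\alpha\ne\beta}f_{\alpha\beta}(z)\big(\zeta(t_{\alpha\beta})+\zeta(t_{\beta\alpha}z)\big)\,e_{\alpha\beta}\otimes e_{\beta\alpha}.
$$

**Proposition 1.1.—** ([7], prop. 4.1) *We have*
$$
\{L(z)\overset{\otimes}{,}L(w)\}=[r(z/w),\,L(z)\otimes1+1\otimes L(w)]+\rho(z/w)\,(1\otimes m-m\otimes1).\tag{2}
$$

**Proof.** Fix generic $z,w$, and let $D$ be the left side of (2) minus the commutator. The terms of $L$ attached to different punctures Poisson commute, and $r$ commutes with $p\otimes1+1\otimes p$. So $D$ is a sum over the punctures of terms linear in $\eta^{(i)}$ and independent of $p$. The same holds for $m$, so we may take $N=1$. Write $\eta=\eta^{(1)}$, regard $u=z_1$ as a variable, and set
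$$
D=\sum_{\alpha,\beta}D^{\alpha\beta}(u)\,\eta_{\alpha\beta}.
$$

*Moving the puncture.* The substitution $(p,t,\eta)\mapsto(p-m,\,t,\,t\eta t^{-1})$ preserves the brackets. The only point to check is $\{p_\gamma-m_\gamma,\,t_{\alpha\beta}\eta_{\alpha\beta}\}=0$, and both $\{p_\gamma,\cdot\}$ and $\{m_\gamma,\cdot\}$ multiply $t_{\alpha\beta}\eta_{\alpha\beta}$ by $\delta_{\gamma\alpha}-\delta_{\gamma\beta}$. By (1), this substitution combined with $u\mapsto qu$ leaves $L$ unchanged. It also fixes $r$, hence it fixes $D$:
$$
t_{\alpha\beta}\,D^{\alpha\beta}(qu)=D^{\alpha\beta}(u).\tag{3}
$$

*The residue.* Near $u=z$ we have $L(z)=\eta/(z/u-1)+\text{regular}$. Since $\{\eta,\eta_{\beta\alpha}\}=[\eta,e_{\alpha\beta}]$, (1) gives
$$
\{\eta\overset{\otimes}{,}L(w)\}=\sum_{\alpha,\beta} f_{\beta\alpha}(w/u)\,[\eta,e_{\alpha\beta}]\otimes e_{\beta\alpha}=[r(u/w),\eta\otimes1].
$$
So $D$ is regular at $u=z$. Exchanging $z,w$ together with the two tensor factors changes $D$ into $-D$, so $D$ is regular at $u=w$ too. By (3), each $D^{\alpha\beta}$ is then holomorphic on $\mathbf C^\times$, and its Laurent coefficients satisfy $(q^kt_{\alpha\beta}-1)c_k=0$. Therefore $D^{\alpha\beta}=0$ for $\alpha\ne\beta$, and $D^{\alpha\alpha}$ does not depend on $u$.

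*Evaluation.* We may thus compute $D$ at a point where $\eta=m$ is diagonal. There $L(z)=p+\zeta(z/u)m$, and the brackets with $p$ contribute nothing, because $\zeta$ does not depend on $t$. So
$$
D=\sum_{\alpha\ne\beta}(m_\alpha-m_\beta)\Big[f_{\alpha\beta}(z/u)f_{\beta\alpha}(w/u)+f_{\alpha\beta}(z/w)\big(\zeta(z/u)+\zeta(u/w)\big)\Big]e_{\alpha\beta}\otimes e_{\beta\alpha}.
$$
Each square bracket is independent of $u$. At $u=t_{\beta\alpha}z$ its first term vanishes, since $\theta(1)=0$, and its second term is the coefficient of $\rho(z/w)$. ∎

Multiplying (2) by $L(z)^{a-1}\otimes L(w)^{b-1}$ and taking the trace, we find
$$
\{\mathrm{tr}\,L(z)^a,\mathrm{tr}\,L(w)^b\}=ab\ \mathrm{tr}\Big(\big(L(z)^{a-1}\otimes L(w)^{b-1}\big)\,\rho(z/w)\,(1\otimes m-m\otimes1)\Big).\tag{4}
$$
So Hitchin's Hamiltonians are in involution after reduction by the diagonal torus at $m=0$.

**Remarks.** 1. In [7] the $\eta^{(i)}$ are nilpotent. The nilpotent cone is a Poisson subvariety of $gl_n$, so (2) restricts to it. The matrices (18), (19), (20) of [7] correspond to $L/\theta'(1)$, $(\zeta\cdot\mathrm{Id}-r)/\theta'(1)$ and $\rho/\theta'(1)^2$. Formula (21) there then becomes (2), up to the overall sign of the Poisson bracket.

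In this comparison the function $z\theta'/\theta$ of [7] must be read as its odd part $\zeta$, since otherwise the right side of (21) is not skew-symmetric. Keeping $z\theta'/\theta$ in the Lax matrix replaces $L$ by $L+m/2$. With $\Omega=\sum e_{\alpha\alpha}\otimes e_{\alpha\alpha}$ we have $\{m\overset{\otimes}{,}L\}=[\Omega,1\otimes L]$, so this only adds $\frac12[\Omega,1\otimes L(w)-L(z)\otimes1]$ to the right side of (2).

2. That the square brackets do not depend on $u$ is the third of the identities proved in [7]. Here all three identities are consequences of the argument.

## 2. The quantum Hamiltonians.

Let $\mathcal A$ be the tensor product of $U(gl_n)^{\otimes N}$ with the algebra of differential operators in $t$ with meromorphic coefficients. Let $\hat p_\alpha=t_\alpha\partial/\partial t_\alpha+k\,t_\alpha\theta'(t_\alpha)/\theta(t_\alpha)$, with $k$ a fixed integer. Define $\hat L(z)$ and $\hat m$ by replacing $p_\alpha,\eta^{(i)}_{\alpha\beta}$ by $\hat p_\alpha,e^{(i)}_{\alpha\beta}$. We filter $\mathcal A$ by giving these generators order one; commutators then induce on symbols the bracket of section 1.

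Let $\mathcal A_0$ be the centralizer of the $\hat m_\alpha$, and $I$ the ideal they generate in it. The Lax matrix (24) of [7] is $(\hat L+\hat m/2)/\theta'(1)$. The shift by $\hat m/2$ does not change the traces below modulo $I$.

**Proposition 2.1.—** *For every $n$, the operators $\mathrm{tr}\,\hat L(z)$ and $Q(z)=\mathrm{tr}\,\hat L(z)^2$, for all $z$, commute in $\mathcal A_0/I$.*

**Proof.** The $f_{\alpha\beta}$ depend only on the ratios $t_{\alpha\beta}$, so $\mathrm{tr}\,\hat L(z)$ commutes with all entries of $\hat L(w)$.

Let $*$ be the anti-involution of $\mathcal A$ which fixes functions and changes the sign of the $\hat p_\alpha$ and $e^{(i)}_{\alpha\beta}$. It fixes $Q(z)$, and acts by $(-1)^d$ on symbols of degree $d$. By (4), the cubic symbol of $[Q(z),Q(w)]$ is $\sum m_\alpha g_\alpha$, with $g_\alpha$ quadratic of weight zero. Lift $g_\alpha$ to a $*$-invariant $\hat g_\alpha\in\mathcal A_0$ of order two. Then
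$$
C=[Q(z),Q(w)]-\sum_\alpha\hat m_\alpha\hat g_\alpha
$$
has order $\le2$ and satisfies $C^*=-C$, so it has order $\le1$. Having weight zero, $C$ lies in the subalgebra $\mathcal B$ generated by the functions, the $\hat p_\alpha$ and the $e^{(i)}_{\alpha\alpha}$.

Let $\pi:\mathcal A_0\to\mathcal B$ be the Harish-Chandra homomorphism, that is, the projection along the two-sided ideal $\mathcal A_0\cap\sum_{i,\,\alpha<\beta}\mathcal A\,e^{(i)}_{\alpha\beta}$. We have
$$
\pi(Q(z))=\sum_\alpha\hat L_{\alpha\alpha}(z)^2+\sum_{i,\,\alpha<\beta}(f_{\alpha\beta}f_{\beta\alpha})(z/z_i)\,\big(e^{(i)}_{\alpha\alpha}-e^{(i)}_{\beta\beta}\big).
$$
By (1), $f_{\alpha\beta}f_{\beta\alpha}$ is an even elliptic function of $\ln z$, whose only pole has leading term $(\ln z)^{-2}$. So it equals $\wp(\ln z)+c_{\alpha\beta}(t)$, and $c_{\alpha\beta}(t)$ contributes $c_{\alpha\beta}(t)(\hat m_\alpha-\hat m_\beta)\in I$. Modulo $I$, $\pi(Q(z))$ is therefore a polynomial in the $\hat p_\alpha$ and $e^{(i)}_{\alpha\alpha}$ with coefficients independent of $t$. Such polynomials commute, so $C=\pi(C)\in I$. ∎

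**Remark.** Lowering the order of a commutator by an anti-involution is a known device; see for instance [16], [17].

## 3. Higher Gaudin operators.

*3.1. The operators.* Let now $\mathfrak g=sl_n$, and let $z_1,\dots,z_N$ be distinct points of $\mathbf C$. For $X\in\mathfrak g$ set $X[z]=\sum_iX^{(i)}/(z-z_i)\in(U\mathfrak g)^{\otimes N}$. The affine algebra at the critical level has relations
$$
[X(a),Y(b)]=[X,Y](a+b)-n\,a\,\delta_{a+b,0}\,\mathrm{tr}(XY).
$$
Let $V$ be its vacuum module and $v$ the vacuum vector. A vector of $V$ is *singular* if it is killed by all $Y(a)$, $a\ge0$. B. Feigin, E. Frenkel and N. Reshetikhin attach a Gaudin operator to each singular vector ([8]); we recall their construction in the proof below.

Define $s_p$ by $s_0=1$, $s_1=0$ and
$$
(n-p)s_p-2(p+1)s_{p+1}-(p+2)s_{p+2}=0\qquad(p\ge0).\tag{5}
$$
Let $H\in\mathfrak g$ be diagonal, with characteristic polynomial $\sum_{p=0}^n(-1)^ps_p\lambda^{n-p}$. Write $x=kHk^{-1}$, and denote by $\langle\ \rangle$ the average over $k\in SU(n)$. For $2\le l\le n$ set
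$$
S_l=\langle x(-1)^l\rangle v,\qquad G_l(z)=\langle x[z]^l\rangle .
$$
The function $G_l$ is the generating function (17) of [7].

*3.2. The averages.* The point of (5) is that, inside averages of degree $\le n$, the matrix $y=x-1$ behaves as if its square were zero.

**Lemma 3.1.—** *We have $\mathrm{tr}\,y=-n$, and $\mathrm{tr}\,y^a=0$ for $2\le a\le n$. If $j\ge3$ and $d+j\le n$, then $\langle x^{\otimes d}\otimes(\mathrm{ad}\,x)^j\rangle=0$.*

**Proof.** By (5), $E(\tau)=\sum s_p\tau^p$ satisfies $E'/E=n\tau/(1+\tau)^2$. Since $\det(1+\tau H)\equiv E(\tau)$ modulo $\tau^{n+1}$, we get $\mathrm{tr}\,H^a=n(1-a)$ for $0\le a\le n$. Thus $\mathrm{tr}\,F(x)=n(F(1)-F'(1))$ for polynomials $F$ of degree $\le n$, which gives the first assertion.

Let $W=\langle y^{a_1}\otimes\dots\otimes y^{a_h}\rangle$, where $\sum a_i\le n$ and some $a_i\ge2$. For a permutation $\sigma$ of the factors, $\mathrm{tr}(\sigma W)$ is a product, over the cycles of $\sigma$, of traces of powers of $y$. One exponent lies between $2$ and $n$, so $\mathrm{tr}(\sigma W)=0$. The Hermitian adjoint $W^\dagger$ commutes with $SU(n)$, so by Schur–Weyl duality it is a combination of permutations. Hence $\mathrm{tr}(W^\dagger W)=0$ and $W=0$.

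It remains to expand $x=1+y$ and $(\mathrm{ad}\,x)^jY=\sum_a(-1)^a\binom ja y^{j-a}Yy^a$. As $j\ge3$, one of $a$, $j-a$ is at least $2$. ∎

**Proposition 3.2.—** ([7], prop. 3.2) *Let $2\le l,l'\le n$.*

*(a) The vector $S_l$ is singular.*

*(b) Its Gaudin operator is $G_l(z)$, and $[G_l(z),G_{l'}(w)]=0$.*

*(c) The symbols $P_l(\xi)=\langle(\mathrm{tr}\,x\xi)^l\rangle$ generate the invariant polynomials on $\mathfrak g$.*

**Proof.** (a) The vector $S_l$ is $\mathfrak g$-invariant, and the $Y(1)$ generate the $Y(a)$, $a\ge1$. So it suffices to show that $Y(1)S_l=0$. Put $b=x(-1)$ and
$$
A(Y)=\langle\mathrm{tr}(xY)\,b^{l-1}\rangle v,\qquad B=\langle b^{l-2}\,[x,[x,Y]](-1)\rangle v .
$$
Apply the rule $Zb^h=\sum_j\binom hj b^{h-j}(-\mathrm{ad}\,b)^jZ$ to $Z=Y(1)$ and to $Z=[Y,x](0)$. By the lemma, all terms with three or more brackets with $x$ have zero average. This leaves
$$
Y(1)S_l=-nl\,A(Y)+\binom l2B,\qquad\langle[Y,x](0)\,b^{l-1}\rangle v=(l-1)B.
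$$
Let $(e_a)$ be a basis of $\mathfrak g$ orthonormal for the trace form, so that $[Y,x]=\sum_a\mathrm{tr}(x[e_a,Y])e_a$. The map $A:\mathfrak g\to V$ is $\mathfrak g$-equivariant, hence
$$
(l-1)B=\sum_ae_a(0)A([e_a,Y])=A\Big(\sum_a[e_a,[e_a,Y]]\Big)=2nA(Y).
$$
So $Y(1)S_l=0$.

(b) We follow [8]. Take $z\ne w$ outside $\{z_i\}$, and let $M=(U\mathfrak g)^{\otimes N}$. Let $\mathfrak r$ be the Lie algebra of $\mathfrak g$-valued rational functions of $\tau$, vanishing at $\infty$, with poles only at $z,w$. It acts on $M$ by evaluation at the $z_i$. It acts on $V\otimes V$ by expansion at $z$ and $w$, the central terms cancelling by the residue theorem.

Elements of $\mathfrak r$ correspond bijectively to their polar parts, so $V\otimes V$ is the free $U\mathfrak r$-module on $v\otimes v$. Thus $\mu\mapsto v\otimes v\otimes\mu$ identifies $M$ with the $\mathfrak r$-coinvariants of $V\otimes V\otimes M$.

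By (a), $v\mapsto S_l$ extends to an endomorphism of $V$. Placed in the first factor, it induces an operator on $M$, which is by definition the Gaudin operator of $S_l$ at $z$. The action of $x/(\tau-z)\in\mathfrak r$ gives, in the coinvariants,
$$
x(-1)v'\otimes v\otimes\mu\equiv v'\otimes v\otimes x[z]\mu\qquad(v'\in V).
$$
So this operator is $G_l(z)$. In the same way $S_{l'}$, placed in the second factor, induces $G_{l'}(w)$. Endomorphisms of different factors commute, which proves (b).

(c) The operator $\langle y^{\otimes l}\rangle$ is the image of an element $\omega$ of the group algebra of the symmetric group. By the lemma, $\mathrm{tr}(\sigma\omega)=(-n)^l\delta_{\sigma,1}$. If $c(\sigma)$ is the number of cycles of $\sigma$, then $\mathrm{tr}\,\sigma=n^{c(\sigma)}$, so this says $\omega\sum_\sigma n^{c(\sigma)}\sigma=(-n)^l$. Jucys' identity ([10]) reads $\sum_\sigma n^{c(\sigma)}\sigma=\prod_{i=1}^l(n+J_i)$, where $J_i=\sum_{j<i}(j\,i)$. Hence
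$$
\omega=(-1)^l\prod_{i=1}^l(1+J_i/n)^{-1}.\tag{6}
$$
Expand (6) in geometric series; they converge because $J_i$ has fewer than $n$ terms. All contributions to $l$-cycles have the same sign, and the $l$-cycle $(1\,2)(2\,3)\cdots(l-1\ l)$ occurs. So for traceless $\xi$, $P_l(\xi)=\mathrm{tr}(\omega\,\xi^{\otimes l})$ is a nonzero multiple of $\mathrm{tr}\,\xi^l$, plus a polynomial in the traces of lower powers. As $\mathrm{tr}\,\xi^2,\dots,\mathrm{tr}\,\xi^n$ generate the invariants, so do the $P_l$. ∎

**Remarks.** 1. Formula (6) removes both the matrix $H$ and the integral. If $\mathcal L_j(z)$ denotes the matrix $\sum_ae_a\otimes e_a[z]$ placed in the $j$-th factor of $(\mathbf C^n)^{\otimes l}$, then
$$
G_l(z)=(-1)^l\,\mathrm{tr}\Big(\prod_{i=1}^l(1+J_i/n)^{-1}\,\mathcal L_1(z)\cdots\mathcal L_l(z)\Big).
$$
Unlike the generators of D. Talalaev ([15]) and of A. Chervov and A. Molev ([4]), these contain no derivatives in $z$. The element $\omega$ is $(-n)^l$ times the unitary Weingarten function, whose expansion in the $J_i$ is known ([14]).

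2. Statements (a) and (c) go back to [9]. That paper also uses invariant theory, and we have not compared its proof with Lemma 3.1 in detail. The case $j=3$ of the lemma is the condition by which O. Yakimova characterizes the invariants whose symmetrization is singular ([16]); we do not use her theorem. The Casimir step in (a) is standard; compare [13], lemma 4.2.

## References

[1] R. Abedin, *The $r$-matrix structure of Hitchin systems via loop group uniformization,* arXiv:2401.01327.

[2] M. Bertola, *The $r$-matrix structure on the moduli space of framed Higgs pairs,* arXiv:2509.11408.

[3] H.W. Braden, V.A. Dolgushev, M.A. Olshanetsky, A.V. Zotov, *Classical $R$-matrices and the Feigin–Odesskii algebra via Hamiltonian and Poisson reductions,* hep-th/0301121.

[4] A.V. Chervov, A.I. Molev, *On higher order Sugawara operators,* arXiv:0808.1947.

[5] V.A. Dolgushev, *$R$-matrix structure of Hitchin system in Tyurin parameterization,* math/0209145.

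[6] B. Enriquez, *Dynamical $r$-matrices for Hitchin's systems on Schottky curves,* q-alg/9707019.

[7] B. Enriquez, V. Rubtsov, *Hitchin systems, higher Gaudin operators and $r$-matrices,* alg-geom/9503010.

[8] B. Feigin, E. Frenkel, N. Reshetikhin, *Gaudin model, Bethe ansatz and critical level,* Commun. Math. Phys. 166 (1994), 27–62.

[9] R. Goodman, N.R. Wallach, *Higher-order Sugawara operators for affine Lie algebras,* Trans. AMS 315 (1989), 1–55.

[10] A.-A.A. Jucys, *Symmetric polynomials and the center of the symmetric group ring,* Rep. Math. Phys. 5 (1974), 107–112.

[11] G. Kuroki, T. Takebe, *Wess–Zumino–Witten model on elliptic curves at the critical level,* math/0005138.

[12] L.-C. Li, P. Xu, *Integrable spin Calogero–Moser systems,* math/0105162.

[13] M. Liu, A. Molev, J. Zhang, *Super Pfaffian-type central elements and Sugawara operators,* arXiv:2612.12328.

[14] S. Matsumoto, J. Novak, *Jucys–Murphy elements and unitary matrix integrals,* Int. Math. Res. Not. (2013), 362–397.

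[15] D. Talalaev, *The quantum Gaudin system,* Funct. Anal. Appl. 40 (2006), 73–77.

[16] O. Yakimova, *Symmetrisation and the Feigin–Frenkel centre,* arXiv:1910.10204.

[17] *Quantum integrable systems on minimal nilpotent orbits,* arXiv:2612.33481.
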